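\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\G}{\Gamma}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{Self-dual chiral polytopes of every rank\\ for alternating and symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chiral polytopes exist in every rank, but to our knowledge self-dual ones have been found only in small ranks. We adapt the vertex-gluing construction of Cunningham and Mixer from string C-groups to rotation groups, and give conditions under which it yields a chiral polytope. As a consequence, for every $r\geq 3$ and every $n\geq 5^{r+1}$, each of $A_n$ and $S_n$ is the automorphism group both of a properly self-dual and of an improperly self-dual chiral polytope of rank $r$. These polytopes have type $\{q,3,\ldots,3,q\}$, and we show that for such types $n$ must grow exponentially with $r$. We also obtain, in every even rank $r\geq 4$, self-dual chiral polytopes with no duality of order $2$.

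\medskip
\noindent MSC 52B15, 20B25, 05E18, 20D06
\end{abstract}

\section{Introduction}

An abstract polytope is \emph{chiral} if its automorphism group has two orbits on flags and adjacent flags lie in different orbits. In rank $r$, such a group has generators $\sigma_1,\ldots,\sigma_{r-1}$ that satisfy
\begin{equation}\label{eq:rel}
(\sigma_i\sigma_{i+1}\cdots\sigma_j)^2=1 \qquad (1\leq i<j\leq r-1),
\end{equation}
together with an intersection condition \cite{SW}. Examples of large rank have been hard to find; see \cite{Pel12} for a survey. The first finite ones of rank $5$ appeared in \cite{CHP}, and Pellicer \cite{Pel10} then proved that finite chiral polytopes exist in every rank $r\geq 3$. For each $r\geq 4$, all but finitely many of the groups $A_n$ and $S_n$ are now known to occur \cite{CHOP,CHO}.

A polytope is \emph{self-dual} if it has a \emph{duality}, that is, an order-reversing bijection onto itself. A chiral polytope can be self-dual in two mutually exclusive ways. It is \emph{properly} self-dual if its dualities preserve the two flag orbits, and \emph{improperly} self-dual if they interchange them \cite{HW}. This raises a basic existence question: Are there self-dual chiral polytopes, of either kind, in every rank?

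Finite self-dual examples of ranks $3$, $4$ and $5$ are given in \cite{CHP}, and rank $4$ is studied further in \cite{CS}. The closest general result is due to Cunningham \cite{Cun}, who mixes a chiral polytope with its dual, or with the mirror image of its dual. The mix is self-dual, but further hypotheses on the input are needed for it to be a chiral polytope. We know of no earlier construction that covers all ranks. The methods of \cite{Pel10,CHO} keep the facets under control and vary the last generator, so they treat the two ends of the diagram differently. The polytopes of \cite{CHO}, for instance, have simplices as facets and cannot be self-dual.

For regular polytopes, Cunningham and Mixer \cite{CM} obtain self-duality by gluing a permutation representation graph to its dual at a single vertex. The gluing creates a short cycle, which forces the group to be alternating, and the intersection condition is checked by following an element separately on the two halves. (Related gluings for symmetric groups appear in \cite{LM}.) We carry this idea over to chiral polytopes. Two things change. Each half now uses all of the labels and contains a directed triangle, which can be oriented in two ways. The halves are also kept apart by a fixed graph coming from the cubic tessellation. This answers the question for both kinds of self-duality.

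\begin{theorem}\label{thm:main}
Let $r\geq 3$ and $n\geq 5^{r+1}$. Then each of $A_n$ and $S_n$ is the automorphism group of a properly self-dual chiral polytope of rank $r$, and also of an improperly self-dual chiral polytope of rank $r$. Each of these polytopes can be chosen to have type $\{q,3^{r-3},q\}$ for some $q$.
\end{theorem}

Here $3^{r-3}$ stands for $r-3$ entries equal to $3$. A duality of order $2$ is called a \emph{polarity}. Hubard and Weiss \cite{HW} proved that every self-dual chiral polytope of odd rank has a polarity, and showed by example that this can fail in rank $4$. We prove that it fails in all even ranks.

\begin{theorem}\label{thm:polarity}
Let $r\geq 4$ be even and let $n\geq 5^{r+1}$. Then $A_n\times C_2$ is the automorphism group of a self-dual chiral polytope of rank $r$ that has no polarity.
\end{theorem}

Finally, an exponential bound on $n$ cannot be avoided for the types in Theorem~\ref{thm:main}.

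\begin{theorem}\label{thm:lower}
Let $r\geq 11$. If the automorphism group of a chiral polytope of type $\{p,3^{r-3},q\}$ embeds in $S_n$, then
\[ n\geq \frac12\binom{r-1}{\lfloor (r-1)/2\rfloor-1}. \]
\end{theorem}

Section~\ref{sec:background} collects what we need about chiral polytopes and permutation groups. Section~\ref{sec:glue} sets up the gluing and gives criteria for the result to be a polytope and to be chiral. In Section~\ref{sec:families} we supply graphs that meet these criteria and deduce Theorem~\ref{thm:main}. Theorems~\ref{thm:polarity} and~\ref{thm:lower} are proved in Sections~\ref{sec:polarity} and~\ref{sec:lower}, and we end with some open problems. None of the proofs uses a computer.

\section{Background}\label{sec:background}

Throughout, $r\geq 3$ is the rank, $d=r-1$, and $[i,j]=\{i,\ldots,j\}$. Permutations act on the right.

\subsection{Chiral polytopes}

Let $\G=\langle\sigma_1,\ldots,\sigma_d\rangle$ be a finite group whose generators are nontrivial and satisfy \eqref{eq:rel}. For $K\subseteq[0,d]$, put
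\[ \G_K=\langle \sigma_{i+1}\cdots\sigma_j \mid i,j\in K,\ i<j\rangle. \]
Thus $\G_{[i,j]}=\langle\sigma_{i+1},\ldots,\sigma_j\rangle$, which is trivial when $i=j$. The \emph{intersection condition} asks that $\G_K\cap\G_L=\G_{K\cap L}$ for all $K$ and $L$. The \emph{mirror generators} of $\G$ are
\[ \tilde\sigma_1=\sigma_1^{-1},\qquad \tilde\sigma_2=\sigma_1^2\sigma_2,\qquad \tilde\sigma_i=\sigma_i\quad(i\geq 3). \]

\begin{proposition}[Theorem 1 of \cite{SW}]\label{prop:SW}
If $\G$ satisfies the intersection condition, then it is the rotation group of a polytope $\PP$ of rank $r$ and type $\{|\sigma_1|,\ldots,|\sigma_d|\}$. If some automorphism of $\G$ sends each $\sigma_i$ to $\tilde\sigma_i$, then $\PP$ is regular. Otherwise $\PP$ is chiral and $\G$ is its automorphism group.
\end{proposition}

Every chiral polytope is recovered in this way from its automorphism group and the generators attached to a base flag $\Phi$. Replacing $\Phi$ by the $0$-adjacent flag replaces $\sigma_i$ by $\tilde\sigma_i$, and passing to the dual replaces $\sigma_i$ by $\sigma_{r-i}^{-1}$. This gives the usual criterion for self-duality.

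\begin{proposition}[See \cite{HW}]\label{prop:dual}
A chiral polytope is properly self-dual if its group has an automorphism sending each $\sigma_i$ to $\sigma_{r-i}^{-1}$. It is improperly self-dual if its group has an automorphism sending each $\sigma_i$ to $\tilde\sigma_{r-i}^{-1}$.
\end{proposition}

Only a few cases of the intersection condition need checking.

\begin{lemma}\label{lem:int}
If $\G_{[0,j]}\cap\G_{[i,d]}=\G_{[i,j]}$ whenever $1\leq i\leq j\leq d-1$, then $\G$ satisfies the intersection condition.
\end{lemma}

\begin{proof}
We show by induction that $\langle\sigma_1,\ldots,\sigma_k\rangle$ satisfies the condition for $2\leq k\leq d$. For $k=2$ it amounts to $\langle\sigma_1\rangle\cap\langle\sigma_2\rangle=1$, which follows from the case $i=j=1$. For $k\geq 3$, by \cite[Lemma 10]{SW} it is enough that $\langle\sigma_1,\ldots,\sigma_{k-1}\rangle$ satisfies the condition and that $\G_{[0,k-1]}\cap\G_{[i,k]}=\G_{[i,k-1]}$ for $1\leq i\leq k-1$. These equalities follow from the case $j=k-1$.
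\end{proof}

\subsection{String systems and their graphs}

A \emph{string system} on a finite set $\Omega$ is a sequence $t_0,\ldots,t_d$ of permutations of $\Omega$ such that
\begin{equation}\label{eq:string}
(t_it_j^{-1})^2=1 \qquad\text{whenever } |i-j|\geq 2.
\end{equation}
When $t_i^2=1$, this says that $t_i$ inverts $t_j$ by conjugation. Reversing the sequence, or inverting all of its terms, gives another string system. We put
\[ \sigma_i=t_{i-1}t_i^{-1},\qquad \bar\sigma_i=t_{i-1}^{-1}t_i \qquad (1\leq i\leq d), \]
and call $\G=\langle\sigma_1,\ldots,\sigma_d\rangle$ the \emph{group} of the system. Since $\sigma_{i+1}\cdots\sigma_j=t_it_j^{-1}$, the relations \eqref{eq:rel} hold.

The \emph{graph} of the system has vertex set $\Omega$. Each $2$-cycle of $t_i$ is drawn as an \emph{edge} labeled $i$, and each longer cycle as a directed cycle of \emph{arcs} labeled $i$. The word edge never refers to an arc. A graph without arcs is an ordinary permutation representation graph as in \cite{CM}. Directed graphs for rotation groups were introduced, with a different choice of generators, in \cite{PW}.

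\begin{lemma}\label{lem:mirror}
In any string system, $t_0\bar\sigma_it_0^{-1}=\tilde\sigma_i$ for all $i$. Hence $\sigma_i\mapsto\tilde\sigma_i$ extends to an automorphism of $\G$ if and only if $\sigma_i\mapsto\bar\sigma_i$ extends to an isomorphism from $\G$ to $t_0^{-1}\G t_0$.
\end{lemma}

\begin{proof}
Let $s_i=t_0t_i^{-1}=\sigma_1\cdots\sigma_i$, so that $s_0=1$ and $s_i^2=1$ for $i\geq 2$. Then $t_0\bar\sigma_it_0^{-1}=s_{i-1}s_i^{-1}$. This is $\sigma_1^{-1}$ for $i=1$, it is $s_1s_2=\sigma_1^2\sigma_2$ for $i=2$, and it is $s_{i-1}^{-1}s_i=\sigma_i$ for $i\geq 3$.
\end{proof}

\subsection{Permutation groups}

For $n>6$, every automorphism of $A_n$ or $S_n$ is conjugation by an element of $S_n$. We need two further facts. The first is Jordan's theorem, and the second is a special case of the classification of subgroups of small index.

\begin{proposition}[Theorem 3.3E of \cite{DM}]\label{prop:jordan}
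A primitive subgroup of $S_n$ that contains a cycle of prime length $p\leq n-3$ contains $A_n$.
\end{proposition}

\begin{proposition}[Theorem 5.2A of \cite{DM}]\label{prop:index}
Let $d\geq 10$ and $1\leq k\leq d/2$. Every subgroup of $A_d$ of index less than $\frac12\binom dk$ contains the alternating group on some subset of size at least $d-k+1$.
\end{proposition}

\section{Vertex gluing for rotation groups}\label{sec:glue}

\subsection{The operation}

A \emph{leaf of label $i$} is a point that lies on an edge labeled $i$ and is fixed by every $t_j$ with $j\neq i$. Suppose that a string system, possibly disconnected, has two leaves with consecutive labels. We \emph{glue} them by identifying the two vertices of the graph. The new vertex lies on two edges with different labels, so the new graph again defines permutations $t_0,\ldots,t_d$.

\begin{lemma}\label{lem:glue}
Gluing two leaves with consecutive labels produces a string system.
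\end{lemma}

\begin{proof}
Let $|i-j|\geq 2$. At least one of the two leaves has its label outside $\{i,j\}$, and so is fixed by $t_i$ and $t_j$. Therefore the gluing does not change the nontrivial orbits of $\langle t_i,t_j\rangle$ or the action on them, and \eqref{eq:string} still holds.
\end{proof}

A single edge labeled $d$ is a string system with two leaves. We \emph{cap} a leaf of label $d-1$ by gluing it to one end of such an edge, which adds one point. We \emph{join} two leaves of label $d-1$ by gluing them to the two ends of such an edge, which adds no points.

Let $G=\langle\rho_0,\ldots,\rho_d\rangle$ be the Coxeter group $[4,3^{d-2},4]$ of the cubic tessellation, and write $G_{[i,j]}=\langle\rho_i,\ldots,\rho_j\rangle$. On the set $L=\{-2,-1,0,1,2\}$ consider the involutions
\[ a=(0,1)(-2,-1),\qquad b=(0,-1)(1,2). \]
The \emph{grid} is the set $T=L^d$ with the following action of $G$. The generator $\rho_0$ applies $a$ to the first coordinate, $\rho_i$ interchanges coordinates $i$ and $i+1$ for $1\leq i\leq d-1$, and $\rho_d$ applies $b$ to the last coordinate. We regard $T$ as a string system with $t_i=\rho_i$. It has the following properties.
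\begin{itemize}
\item Its graph is connected, since $\langle a,b\rangle$ is transitive on $L$.
\item The groups $G_{[0,d-1]}$ and $G_{[1,d]}$ act faithfully, as $\langle a\rangle\wr S_d$ and $\langle b\rangle\wr S_d$. The subgroup $G_{[1,d-1]}$ acts as the group $S_d$ of coordinate permutations.
\item The point $v=(2,\ldots,2)$ is a leaf of label $d$, and its orbit under $G_{[1,d]}$ is $\{1,2\}^d$.
\item The point $v^*=(-2,\ldots,-2)$ is a leaf of label $0$, and its orbit under $G_{[0,d-1]}$ is $\{-1,-2\}^d$.
\item The involution $(x_1,\ldots,x_d)\mapsto(-x_d,\ldots,-x_1)$ interchanges $v$ and $v^*$, and conjugates each $\rho_i$ to $\rho_{d-i}$.
\end{itemize}

The graphs that we attach to the grid are of the following kind.

\begin{hypothesis}\label{hyp:arm}
$A$ is a string system in which $\rho_i\mapsto t_i$ ($0\leq i\leq d-1$) defines an action of $G_{[0,d-1]}$. Furthermore, $y_1,\ldots,y_c$ are distinct leaves of $A$ of label $d-1$, where $c\geq 1$.
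\end{hypothesis}

Nothing is required of $t_d$ beyond \eqref{eq:string}. Given $\eps\in\{1,-1\}$, let $A^*$ be a copy of $A$ on which $t_i$ acts as $t_{d-i}^{\eps}$ acts on $A$. The copy $y_k^*$ of $y_k$ is a leaf of label $1$. Take $c$ copies of the grid, and in the $k$th copy glue $v$ to $y_k$ and $v^*$ to $y_k^*$. We call the resulting string system $X^{\eps}(A)$. Its degree is
\begin{equation}\label{eq:degree}
n=2|A|+c\,(5^d-2).
\end{equation}
Let $\delta$ be the involution that interchanges each point of $A$ with its copy in $A^*$ and acts on each grid by $(x_1,\ldots,x_d)\mapsto(-x_d,\ldots,-x_1)$. It respects the identifications, and by construction
\begin{equation}\label{eq:delta}
\delta t_i\delta=t_{d-i}^{\eps}\qquad(0\leq i\leq d).
\end{equation}

\subsection{When is the result a polytope?}

The next proof is a two-sided form of the quotient criterion (\cite[Theorem 2E17]{ARP}, \cite[Lemma 3.2]{BJS}). We control the facet group on one part of the graph and the vertex-figure group on another, and the grid forces the two descriptions to agree.

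\begin{theorem}\label{thm:polytope}
Suppose that $A$ satisfies Hypothesis~\ref{hyp:arm}. Then the group $\G$ of $X^{\eps}(A)$ satisfies the intersection condition. Its generators are nontrivial, and $\sigma_2,\ldots,\sigma_{d-1}$ have order $3$. If the corresponding polytope is chiral, then it is properly self-dual for $\eps=1$ and improperly self-dual for $\eps=-1$.
\end{theorem}

\begin{proof}
Let $\Omega$ be the vertex set. Let $\Omega_1$ be obtained from $\Omega$ by removing $A^*$ and the subset $\{-1,-2\}^d$ of each grid. Let $\Omega_2=\Omega_1\delta$, which is obtained by removing $A$ and the subset $\{1,2\}^d$ of each grid. Then $\Omega=\Omega_1\cup\Omega_2$.

In the grid, $v$ is fixed by $G_{[0,d-1]}$ and the orbit of $v^*$ is $\{-1,-2\}^d$. It follows that $\Omega_1$ is a union of $G_{[0,d-1]}$-orbits of $A$ and of the grids, none of which is changed by the gluing. So $t_0,\ldots,t_{d-1}$ define an action of $G_{[0,d-1]}$ on $\Omega_1$. Dually, $t_1,\ldots,t_d$ define an action of $G_{[1,d]}$ on $\Omega_2$. In particular $\sigma_i^3=1$ for $2\leq i\leq d-1$. Every $\sigma_i$ moves some point of a grid with a zero coordinate, and so is nontrivial.

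Now let $1\leq i\leq j\leq d-1$, and let $g\in\G_{[0,j]}\cap\G_{[i,d]}$. On $\Omega_1$, the permutation $g$ acts as some element $u\in G_{[0,j]}$ of even length. On $\Omega_2$, it acts as some element $u'\in G_{[i,d]}$. Every grid point $\omega$ with a zero coordinate lies in $\Omega_1\cap\Omega_2$, and so $\omega u=\omega u'$, where both sides may be computed in $T$.

First take $\omega=(0,\ldots,0)$. Then $\omega u\in\{0,1\}^d$ has a $1$ in each position where $u$ applies $a$, and $\omega u'\in\{0,-1\}^d$ has a $-1$ in each position where $u'$ applies $b$. There can be no such positions, so $u$ and $u'$ both lie in $G_{[1,d-1]}=S_d$. Next let $\omega$ run through the points with one coordinate $1$ and all others $0$. This shows that $u=u'$.

The coordinate permutation $u$ fixes the positions after $j+1$, because it lies in $G_{[0,j]}$. It fixes the positions before $i$, because it lies in $G_{[i,d]}$. Hence $u\in G_{[i,j]}$. Since $u$ has even length, we may write $u=\rho_{k_1}\cdots\rho_{k_{2l}}$ with all indices in $[i,j]$. Then
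\[ h=t_{k_1}t_{k_2}^{-1}\cdots t_{k_{2l-1}}t_{k_{2l}}^{-1} \]
lies in $\G_{[i,j]}$ and agrees with $g$ on both $\Omega_1$ and $\Omega_2$. So $g=h$, and Lemma~\ref{lem:int} gives the intersection condition.

Finally, \eqref{eq:delta} gives $\delta\sigma_i\delta=\sigma_{r-i}^{-1}$ when $\eps=1$, and $\delta\sigma_i\delta=\bar\sigma_{r-i}^{-1}$ when $\eps=-1$. In the second case, Lemma~\ref{lem:mirror} shows that a further conjugation by $t_0$ sends $\bar\sigma_{r-i}^{-1}$ to $\tilde\sigma_{r-i}^{-1}$. The last claim now follows from Proposition~\ref{prop:dual}.
\end{proof}

\subsection{When is the result chiral?}

A \emph{top component} of a string system is an orbit of $\langle t_{d-1},t_d\rangle$, together with its edges and arcs labeled $d-1$ and $d$. Each cycle of $\sigma_d$ or $\bar\sigma_d$ lies within one top component.

\begin{hypothesis}\label{hyp:marker}
A string system of degree $n>6$ has the following properties.
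\begin{enumerate}
\item[(1)] Any two points are connected by a path of edges.
\item[(2)] For some prime $p\leq n-3$, one top component $C$ is a path of edges with $p$ vertices, and all other top components have fewer than $p$ vertices.
\item[(3)] $C$ contains a leaf $z$ of label $d$, and $\bar\sigma_{d-1}$ fixes no other point of $C$.
\end{enumerate}
\end{hypothesis}

The path $C$ takes over the role of the $3$-cycle at the gluing vertex in \cite{CM}. Jordan's theorem is put to similar use in \cite{CHOP,CHO}.

\begin{proposition}\label{prop:alt}
Under Hypothesis~\ref{hyp:marker}, the group $\G$ is $A_n$ or $S_n$.
\end{proposition}

\begin{proof}
An edge labeled $i$ is traversed by both $t_i$ and $t_i^{-1}$, and $t_0$ fixes $z$. So by (1), every point is the image of $z$ under a word $t_{k_1}t_{k_2}^{-1}\cdots t_{k_{2l-1}}t_{k_{2l}}^{-1}$. Thus $\G$ is transitive.

By (2), $\sigma_d$ acts on $C$ as a $p$-cycle and its other cycles are shorter. Hence some power $g$ of $\sigma_d$ is a $p$-cycle with support $C$. Consider a system of blocks of size at least $2$. If $g$ moved a block, it would move at least $2p$ points. So $g$ fixes every block, and $C$ lies in a single block. That block is preserved by $\sigma_1,\ldots,\sigma_{d-1}$, which fix $z$, and by $\sigma_d$, which preserves $C$. It is therefore the whole set. So $\G$ is primitive, and Proposition~\ref{prop:jordan} applies.
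\end{proof}

\begin{proposition}\label{prop:chiral}
Suppose that Hypothesis~\ref{hyp:marker} holds and that $t_d^2\neq 1$. Then no automorphism of $\G$ sends each $\sigma_i$ to $\tilde\sigma_i$.
\end{proposition}

\begin{proof}
Suppose that there is such an automorphism. By Proposition~\ref{prop:alt} and Lemma~\ref{lem:mirror}, some $\pi\in S_n$ satisfies $\pi^{-1}\sigma_i\pi=\bar\sigma_i$ for all $i$. Each of $\sigma_d$ and $\bar\sigma_d$ has exactly one cycle of length $p$, with support $C$, so $C\pi=C$. Since $\sigma_{d-1}$ fixes $z$, the point $z\pi$ is fixed by $\bar\sigma_{d-1}$. By (3), $z\pi=z$.

The equation $\sigma_i\pi=\pi\bar\sigma_i$ can be rewritten as $t_i^{-1}\pi t_i^{-1}=t_{i-1}^{-1}\pi t_{i-1}^{-1}$. So there is a single permutation $\pi'$ such that
\[ \pi'=t_i^{-1}\pi t_i^{-1}\qquad\text{and}\qquad \pi=t_i\pi't_i \qquad (0\leq i\leq d). \]
Taking $i=0$ shows that $\pi'$ also fixes $z$. Now suppose that $\pi$ and $\pi'$ both fix $\omega$, and that $\{\omega,\omega'\}$ is an edge labeled $i$. Then
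\[ \omega'\pi=\omega\pi't_i=\omega' \qquad\text{and}\qquad \omega'\pi'=\omega\pi t_i^{-1}=\omega'. \]
It follows from (1) that $\pi=\pi'=1$. But then $t_d^2=1$, a contradiction.
\end{proof}

\section{Families for alternating and symmetric groups}\label{sec:families}

We build $A$ out of two kinds of pieces. Let $G_{[0,d-1]}$ act on $\mathbb R^d$, with basis $e_1,\ldots,e_d$, so that $\rho_0$ negates $e_1$ and $\rho_i$ interchanges $e_i$ and $e_{i+1}$. In both pieces, $t_0,\ldots,t_{d-1}$ come from this action.

The \emph{ladder} $U$ has the $4d$ points $(\pm e_i,1)$ and $(\pm e_i,2)$, with $G_{[0,d-1]}$ acting on the first entry. The permutation $t_d$ interchanges $(x,1)$ and $(x,2)$ for $x\neq\pm e_d$, and fixes the other four points. It commutes with $t_0,\ldots,t_{d-2}$, so $U$ is a connected string system. Here is its graph for $d=3$.
\[
\xymatrix{
*+[o][F]{} \ar@{-}[r]^2 &
*+[o][F]{} \ar@{-}[r]^1 \ar@{-}[d]^3 &
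*+[o][F]{} \ar@{-}[r]^0 \ar@{-}[d]^3 &
*+[o][F]{} \ar@{-}[r]^1 \ar@{-}[d]^3 &
*+[o][F]{} \ar@{-}[r]^2 \ar@{-}[d]^3 &
*+[o][F]{} \\
*+[o][F]{} \ar@{-}[r]_2 &
*+[o][F]{} \ar@{-}[r]_1 &
*+[o][F]{} \ar@{-}[r]_0 &
*+[o][F]{} \ar@{-}[r]_1 &
*+[o][F]{} \ar@{-}[r]_2 &
*+[o][F]{}
}
\]
Two top components of $U$ are paths with four vertices, namely
\[ (e_d,1),\ (e_{d-1},1),\ (e_{d-1},2),\ (e_d,2) \]
and its negative. We call these the \emph{handles}. The ends of a handle are leaves of label $d-1$, and $\bar\sigma_{d-1}$ fixes no point of a handle. Any other top component of $U$ has two vertices.

The second piece is the source of chirality. For $S\subseteq[1,d]$, let $e_S$ be the exterior product of the vectors $e_i$ with $i\in S$, taken in increasing order. The group $G_{[0,d-1]}$ permutes the set
\[ E=\{\pm e_S \mid 1\leq |S|\leq d-1\}, \]
which has $2^{d+1}-4$ points. Put $D=[1,d-1]$, and define $t_d$ on $E$ as follows.
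\begin{itemize}
\item For each nonempty proper subset $S$ of $D$, it interchanges $e_S$ with $e_S\wedge e_d$, and $-e_S$ with $-e_S\wedge e_d$.
\item It has the $3$-cycle $(e_D,-e_D,-e_d)$.
\item It fixes the only remaining point, which is $e_d$.
\end{itemize}

\begin{lemma}\label{lem:E}
$E$ is a string system in which any two points are connected by a path of edges. The point $e_d$ is a leaf of label $d-1$, and every top component has at most $12$ vertices.
\end{lemma}

\begin{proof}
Let $i\leq d-2$. Then $\rho_i$ fixes $e_d$ and acts on the span of $e_1,\ldots,e_{d-1}$ with determinant $-1$. It therefore commutes with the product of the $2$-cycles of $t_d$. It also interchanges $e_D$ and $-e_D$ and fixes $-e_d$, so it inverts the $3$-cycle. Thus $t_i$ inverts $t_d$, and \eqref{eq:string} holds.

For each $k$, the group $G_{[0,d-1]}$ is transitive on the points $\pm e_S$ with $|S|=k$. For $1\leq k\leq d-2$, some edge labeled $d$ connects this orbit to the next one. This proves the claim about paths. The point $e_d$ is moved by $t_{d-1}$ alone.

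If $d=2$, then $E$ has only four points. If $d\geq 3$, sort the points $\pm e_S$ into classes according to $S\cap[1,d-2]$. Edges labeled $d-1$ or $d$ stay within a class. Every class has $8$ points, except that the classes of $\emptyset$ and $[1,d-2]$ have $6$ each. The $3$-cycle meets only these last two classes, and the bound follows.
\end{proof}

We now assemble the pieces. Fix integers
\[ c\in\{1,2\},\qquad \ell\geq 4d+4,\qquad 0\leq k\leq 4d-1. \]
Take ladders $U_1,\ldots,U_\ell$, and order the two handles of each. For each $i<\ell$, join one end of the second handle of $U_i$ to one end of the first handle of $U_{i+1}$. This creates $\ell-1\geq 4d+3$ top components that are paths with $8$ vertices, both of whose ends are leaves of label $d-1$. We call them \emph{sites}. Continue as follows, never using a site twice.
\begin{enumerate}
\item[(a)] Join the leaf $e_d$ of a copy of $E$ to an end of the first handle of $U_1$.
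\item[(b)] Take two more ladders and one handle from each. Join an end of a site to the first of these handles, join the other end of that handle to the second handle, and cap the other end of the second handle. This gives a path $C$ with $8+4+4+1=17$ vertices. Let $z$ be the point added by the cap.
\item[(c)] Cap one end of each of $k$ sites.
\item[(d)] Choose one end of each of $c$ sites, and call these leaves $y_1,\ldots,y_c$.
\end{enumerate}
Call the result $A$. We have used at most $4d+2$ sites, so at least one remains. Let $A'$ be obtained from $A$ by joining the two ends of a remaining site to each other. Both systems have
\begin{equation}\label{eq:size}
|A|=|A'|=4d(\ell+2)+2^{d+1}-3+k
\end{equation}
points. Joining and capping add only edges labeled $d$ and points fixed by $t_0,\ldots,t_{d-1}$. So both systems satisfy Hypothesis~\ref{hyp:arm}.

\begin{theorem}\label{thm:family}
Let $\eps\in\{1,-1\}$, and let $n$ be given by \eqref{eq:degree} and \eqref{eq:size}. The groups of $X^{\eps}(A)$ and $X^{\eps}(A')$ are $A_n$ and $S_n$ in some order. Each is the automorphism group of a chiral polytope of rank $r$ whose type has the form $\{q,3^{r-3},q\}$. These polytopes are properly self-dual if $\eps=1$ and improperly self-dual if $\eps=-1$.
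\end{theorem}

\begin{proof}
We check Hypothesis~\ref{hyp:marker} with $p=17$ for both systems. Condition (1) holds in every piece, and so it holds after gluing.

For (2), we go through the top components other than $C$. One that meets $E$ has at most $12+4=16$ vertices, by Lemma~\ref{lem:E}. The top component of $v$ in the grid has $4$ vertices, so the one containing a point $y_i$ has $8+4-1=11$. A capped site has $9$ vertices, and the remaining top components in $A$ or $A'$ have at most $8$. Every other top component is an orbit of a dihedral group of order $8$ acting on a grid or on the dual half, so it also has at most $8$ vertices.

For (3), the point $z$ is a leaf of label $d$, and every other point of $C$ lies on a handle.

The permutation $t_d$ has a $3$-cycle, so $t_d^2\neq 1$. By Theorem~\ref{thm:polytope} and Propositions~\ref{prop:SW}, \ref{prop:alt} and~\ref{prop:chiral}, each system gives a chiral polytope with group $A_n$ or $S_n$ and with the stated kind of self-duality. Its inner Schl\"afli entries are $3$, and its outer entries are equal because it is self-dual.

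It remains to consider parity. The generators $\sigma_2,\ldots,\sigma_{d-1}$ have order $3$ and so are even. By \eqref{eq:delta}, $t_i$ and $t_{d-i}$ have the same parity, and therefore so do $\sigma_1$ and $\sigma_d$. Hence the group is $A_n$ exactly when $\sigma_d$ is even. Passing from $X^{\eps}(A)$ to $X^{\eps}(A')$ adds one edge labeled $d$ and one edge labeled $0$, and changes nothing else. This changes the parity of $\sigma_d=t_{d-1}t_d^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\geq 5^{r+1}=5^{d+2}$, and choose $c\in\{1,2\}$ with $c\equiv n\pmod 2$. Then $N=\frac12\big(n-c(5^d-2)\big)$ is an integer. Since $d\geq 2$,
\[ N\geq 11\cdot 5^d\geq 4d(4d+6)+2^{d+1}-3. \]
As $\ell$ and $k$ vary, \eqref{eq:size} takes every integer value from $4d(4d+6)+2^{d+1}-3$ onward. So we can arrange that $|A|=N$, and Theorem~\ref{thm:family} applies with degree $n$.
\end{proof}

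\section{A family without polarities}\label{sec:polarity}

In even rank, we can remove all polarities by mixing the middle generator with a group of order $2$.

\begin{proof}[Proof of Theorem~\ref{thm:polarity}]
Write $r=2m$, and let $\G=A_n$ be the group of an improperly self-dual polytope from Theorem~\ref{thm:family}. Since $2\leq m\leq d-1$, the generator $\sigma_m$ has order $3$. Let $C_2=\langle\zeta\rangle$, and put
\[ \sigma_m'=(\sigma_m,\zeta),\qquad \sigma_i'=(\sigma_i,1)\quad(i\neq m). \]
These elements satisfy \eqref{eq:rel}. Because $(\sigma_m')^3=(1,\zeta)$, they generate $\G'=\G\times C_2$. For the same reason, $\G'_{[i,j]}$ is $\G_{[i,j]}\times C_2$ if $i<m\leq j$, and is $\G_{[i,j]}\times 1$ otherwise.

Let $1\leq i\leq j\leq d-1$ and let $(g,x)\in\G'_{[0,j]}\cap\G'_{[i,d]}$. Then $g\in\G_{[i,j]}$. If $j<m$ or $i\geq m$, then also $x=1$. In all cases $(g,x)\in\G'_{[i,j]}$, so Lemma~\ref{lem:int} shows that $\G'$ is the rotation group of a polytope $\PP'$. An automorphism sending each $\sigma_i'$ to $\tilde\sigma_i'$ would preserve the center $C_2$ and induce a similar automorphism of $\G$. There is none, so $\PP'$ is chiral. The automorphism $\sigma_i\mapsto\tilde\sigma_{r-i}^{-1}$ of $\G$, extended by the identity on $C_2$, sends each $\sigma_i'$ to $(\tilde\sigma'_{r-i})^{-1}$. So $\PP'$ is improperly self-dual.

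Call a label \emph{low} if it is less than $m$, and \emph{high} otherwise. Let $\Phi$ be the base flag of $\PP'$. Two steps from $\Phi$ in the flag graph, with labels $i<j$ in either order, lead to the image of $\Phi$ under $(\sigma'_{i+1}\cdots\sigma'_j)^{\pm1}$. This element has second coordinate $\zeta$ exactly when $i$ is low and $j$ is high. A closed walk at $\Phi$ has even length, since $\PP'$ is chiral. The elements that correspond to its successive pairs of steps, multiplied in a suitable order, fix $\Phi$ and so give the identity. It follows that every closed walk at $\Phi$ has an even number of high labels and an even number of low labels.

Now let $\theta$ be any duality of $\PP'$, and choose a walk from $\Phi$ to $\Phi\theta$. Its length is odd, because $\theta$ interchanges the flag orbits. Its image under $\theta$ is a walk from $\Phi\theta$ to $\Phi\theta^2$ in which each label $i$ is replaced by $d-i$, so low and high labels trade places. The two walks together therefore have an odd number of low labels. Hence $\Phi\theta^2\neq\Phi$, and $\theta$ is not a polarity.
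\end{proof}

\section{A lower bound on the degree}\label{sec:lower}

The piece $E$ has about $2^r$ points. We now show that an exponential number is needed, because a smaller action always carries a mirror symmetry.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $k=\lfloor d/2\rfloor-1$. Suppose that the group $\G$ of the polytope acts faithfully on a set $\Omega$ of size $n<\frac12\binom dk$. Setting $t_0=1$ and $t_i=(\sigma_1\cdots\sigma_i)^{-1}$ gives a string system with the given generators $\sigma_i$. Define involutions $\lambda_0,\ldots,\lambda_d$ of $Y=\Omega\times\{+,-\}$ by
\[ (\omega,+)\lambda_i=(\omega t_i,-),\qquad (\omega,-)\lambda_i=(\omega t_i^{-1},+). \]
Then $\lambda_i$ and $\lambda_j$ commute when $|i-j|\geq 2$. The product $\lambda_{i-1}\lambda_i$ acts as $\sigma_i$ on the positive half of $Y$ and as $\bar\sigma_i$ on the negative half. Note that $\bar\sigma_i$ is conjugate to $\sigma_i^{-1}$, so both have order $3$ for $2\leq i\leq d-1$. Hence $\lambda_1,\ldots,\lambda_{d-1}$ define an action of $S_d$ on $Y$, with $\lambda_i$ acting as $(i,i+1)$. The orbits of $A_d$ have size at most $n$.

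Call a set $\Delta\subseteq[1,d]$ \emph{good} for $y\in Y$ if $|\Delta|\geq d-k+1$ and the alternating group on $\Delta$ fixes $y$. By Proposition~\ref{prop:index}, every point has a good set. Any two sets of this size share at least $d-2k+2\geq 4$ elements. Define $f(y)=y\tau$, where $\tau$ is a transposition inside a good set for $y$. Two transpositions in the same good set give the same value, and any two good sets contain a common transposition, so $f$ is well defined. The map $f$ interchanges the two halves of $Y$. If $\Delta$ is good for $y$ and $\gamma\in S_d$, then $\Delta\gamma$ is good for $y\gamma$. It follows that $f^2=1$ and that $f$ commutes with $\lambda_1,\ldots,\lambda_{d-1}$.

Given $y$, choose good sets for $y$ and for $y\lambda_0$. Their intersection contains a transposition $\tau$ that fixes $1$. This transposition acts as an element of $\langle\lambda_2,\ldots,\lambda_{d-1}\rangle$, and so it commutes with $\lambda_0$. Therefore
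\[ f(y\lambda_0)=y\lambda_0\tau=y\tau\lambda_0=f(y)\lambda_0. \]
Using a transposition that fixes $d$, we see in the same way that $f$ commutes with $\lambda_d$. Thus $f$ induces a permutation of $\Omega$ that conjugates each $\sigma_i$ to $\bar\sigma_i$. By Lemma~\ref{lem:mirror} and Proposition~\ref{prop:SW}, the polytope is regular, a contradiction.
\end{proof}

\section{Conclusion and Open Problems}

Theorem~\ref{thm:main} shows that both kinds of self-dual chiral polytopes exist in every rank $r\geq 3$, even with simple automorphism groups. Together with \cite{HW}, Theorem~\ref{thm:polarity} shows that a self-dual chiral polytope of rank $r$ is guaranteed to have a polarity exactly when $r$ is odd.

For $n\geq 5^4$, let $R(n)$ be the highest rank of a self-dual chiral polytope with group $A_n$ and with type of the form $\{q,3,\ldots,3,q\}$. Theorems~\ref{thm:main} and~\ref{thm:lower} give
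\[ \lfloor\log_5 n\rfloor-1\leq R(n)\leq \log_2 n+O(\log\log n). \]
The base $5$ comes from the grid, and we do not expect it to be optimal.

\medskip
\noindent
\textbf{Open Problem 1.}
Is $R(n)$ asymptotic to $\log_2 n$?

\medskip
The upper bound depends on the inner Schl\"afli entries being $3$, and we have not determined what happens for other types. For regular polytopes, the self-dual examples of \cite{CM} have rank linear in $n$.

\medskip
\noindent
\textbf{Open Problem 2.}
With no restriction on the type, find the highest rank of a properly self-dual, and of an improperly self-dual, chiral polytope with group $A_n$.

\medskip
In each polytope of Theorem~\ref{thm:family}, the section between a vertex and an incident facet is a simplex. In any chiral polytope, such a section is orientable and regular.

\medskip
\noindent
\textbf{Open Problem 3.}
Which finite self-dual orientable regular polytopes occur as this section in a self-dual chiral polytope with an alternating automorphism group?

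\end{document}
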